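\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\BCI}{\mathbf{BCI}}
\newcommand{\Rel}{\mathbf{R}_\to}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{BCI Logic with Three-to-Two Contraction is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the implicational logic $\BCI$ becomes undecidable when extended with the axiom $(p\to p\to p\to q)\to(p\to p\to q)$. More generally, contracting $n$ copies of an assumption into $m<n$ copies yields a \textsc{2-ExpTime}-complete logic if $m=1$ and an undecidable one if $m\geq2$. Undecidability is obtained by a reduction from the contractibility of loops in a finite simplicial complex.
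\end{abstract}
\maketitle

\section{Introduction}
\emph{Knotted} structural rules restrict the reuse of assumptions without forbidding it: the rule with parameters $m$ and $n$ lets $m$ copies of an assumption do the work of $n$ copies. We write $\BCI_{m,n}$ for the extension by this rule of $\BCI$, the implicational part of linear logic. Thus $\BCI_{1,2}$ is the relevance logic $\Rel$, and $\BCI_{2,3}$ is generated, under substitution and modus ponens, by the four axioms
\begin{gather*}
(q\to r)\to(p\to q)\to p\to r,\qquad (p\to q\to r)\to q\to p\to r,\\
p\to p,\qquad (p\to p\to p\to q)\to p\to p\to q.
\end{gather*}

Kripke proved $\Rel$ decidable in 1959~\cite{Kri}, and Schmitz showed it to be \textsc{2-ExpTime}-complete~\cite{Sch}. Knotted rules were introduced in 1994 by Hori, Ono, and Schellinx~\cite{HOS}, who proved $\BCI_{m,n}$ decidable when $m=1$ or $n=1$. Later work dealt with arbitrary $m$ and $n$ in the presence of additive conjunction and disjunction. For that richer language, van Alten established decidability in 2005~\cite{vA}, and Galatos, Greati, Ramanayake, and St.\,John recently obtained Ackermannian complexity bounds~\cite{GGRS}. These arguments use the additives, and as far as we know the decision problem for $\BCI_{m,n}$ itself has remained open for all distinct $m,n\geq2$.

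We show here that provability in $\BCI_{m,n}$ is undecidable whenever $2\leq m<n$, and that deducibility from finitely many hypotheses is undecidable for all distinct $m,n\geq 2$. These logics therefore become decidable when connectives are \emph{added} to them. By contrast, the undecidability proofs for substructural logics in~\cite{Urq,CH,GS} rely on additives, and undecidable implicational calculi in the tradition of Linial and Post (see~\cite{Bok}) have axioms designed to encode a rewriting system. The argument goes as follows.
\begin{itemize}
\item In Section~\ref{sec-enc}, we associate a deducibility problem with each loop in a simplicial complex. If the loop is contractible, then the problem has a proof with one knotted inference, applied to a formula that records the entire homotopy.
\item In Section~\ref{sec-model}, we build a countermodel when the loop has infinite order. We first construct a model in which no formula is suitable for this knotted inference, and then refine it so that the conclusion fails.
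\item In Section~\ref{sec-prov}, we remove the hypotheses when $m<n$.
\item In Section~\ref{sec-one}, we complete the classification of deducibility, and show that $\BCI_{1,n}$ is \textsc{2-ExpTime}-complete for every $n\geq2$. Richer languages are considered in Section~\ref{sec-ext}.
\end{itemize}
The next two sections present the logics and the problem we reduce from.

\section{The Knotted Logics $\BCI_{m,n}$}\label{sec-logic}
Throughout the paper, $m$ and $n$ are distinct positive integers.

\subsection{A Sequent Calculus}
Formulas are built from atoms with the connective $\to$, which associates to the right. The letters $\Gamma,\Delta,\Theta$ denote finite multisets of formulas. We write $A^k$ and $\Gamma^k$ for $k$ copies of $A$ and of $\Gamma$, and $\Gamma\to B$ for $A_1\to\cdots\to A_k\to B$ when $\Gamma=A_1,\dots,A_k$. The rules of $\BCI_{m,n}$ are
\begin{gather*}
\frac{}{A\vdash A}\;(\mathsf{Id})\qquad
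\frac{\Gamma\vdash A\quad\Delta,A\vdash B}{\Gamma,\Delta\vdash B}\;(\mathsf{Cut})\qquad
\frac{\Gamma,A^n\vdash B}{\Gamma,A^m\vdash B}\;(\mathsf{Knot})\\[.6em]
\frac{\Gamma\vdash A\quad\Delta,B\vdash C}{\Gamma,\Delta,A\to B\vdash C}\;(\to_{\mathsf L})\qquad
\frac{\Gamma,A\vdash B}{\Gamma\vdash A\to B}\;(\to_{\mathsf R})
\end{gather*}
A formula $F$ is \emph{provable} if $\vdash F$ is derivable. It is \emph{deducible} from a finite set $T$ of formulas if $\vdash F$ is derivable with the extra initial sequents $\vdash t$ for $t\in T$. Substitution into these hypotheses is not allowed. Since $\Gamma\vdash B$ and $\vdash\Gamma\to B$ are interderivable, we freely write hypotheses and goals as sequents.

\subsection{Algebraic Models}
A \emph{residuated monoid} is a commutative monoid, with unit $\one$, equipped with a partial order and an operation $\to$ such that $ab\leq c$ if and only if $a\leq b\to c$. Multiplication is then monotone; see~\cite{GJKO} for background. The monoid is \emph{knotted} if $a^m\leq a^n$ for all $a$.

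A \emph{model} is a knotted residuated monoid together with a value for each atom, and hence a value $\sem A$ for each formula. We let $\sem\Gamma$ be the product of the values of the members of $\Gamma$. The model \emph{satisfies} $\Gamma\vdash A$ if $\sem\Gamma\leq\sem A$, and satisfies $A$ if $\one\leq\sem A$. Every rule preserves satisfaction.

Several of our monoids have \emph{absorbing bounds}. By this we mean a least element $\bot$ and a greatest element $\top$ such that $ab=\bot$ exactly when $a=\bot$ or $b=\bot$, and $\top a=\top$ for $a\neq\bot$. The residuals that involve these bounds always exist:
\begin{equation}\label{eq-bounds}
\bot\to a=a\to\top=\top,\qquad
\top\to b=c\to\bot=\bot\quad(b\neq\top,\ c\neq\bot).
\end{equation}

\subsection{Decidability and Complexity}
We shall use three known results, none of which is needed for undecidability.
\begin{fact}[\cite{HOS}]\label{fc-cut}
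Every sequent derivable in $\BCI_{1,n}$ has a derivation without $(\mathsf{Cut})$.
\end{fact}
\begin{fact}[\cite{Sch}]\label{fc-rel}
Provability in $\Rel=\BCI_{1,2}$ is \textsc{2-ExpTime}-hard.
\end{fact}
\begin{fact}[\cite{vA}]\label{fc-va}
The class of lattice-ordered knotted residuated monoids, with meet and join in the signature, has the finite embeddability property. Its universal theory is therefore decidable.
\end{fact}

When $m\geq2$, the $m$ copies of $A$ in the conclusion of $(\mathsf{Knot})$ may be cut against different formulas $B_1,\dots,B_m$. With additives, one can then replace $A$ by $B_1\vee\cdots\vee B_m$, which is how knotted rules are made analytic~\cite{CGT}. Without them, one has to search for a formula $A$ that is weak enough to follow from every $B_i$ and strong enough for the premise $\Gamma,A^n\vdash B$. Our reduction makes this search undecidable.

\section{Loops in Simplicial Complexes}\label{sec-loops}
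\subsection{Formal Definitions}
A \emph{complex} $K$ consists of a finite set of \emph{vertices} and a family of nonempty sets of vertices, its \emph{faces}, that contains the singletons and is closed under nonempty subsets. A \emph{path} is a nonempty word $v_0\cdots v_k$ of vertices such that each $\{v_i,v_{i+1}\}$ is a face. An \emph{elementary move} replaces a factor $vv$ by $v$, or a factor $uvw$ by $uw$ where $\{u,v,w\}$ is a face; these vertices need not be distinct. \emph{Homotopy} is the equivalence relation generated by elementary moves, and $[\gamma]$ is the class of $\gamma$.

Fix a vertex $o$. A \emph{loop} is a path from $o$ to $o$, and it is \emph{contractible} if it is homotopic to the one-letter path $o$. Under composition of paths, the classes of loops form the \emph{edge-path group} $\pi(K,o)$.

\subsection{Contractibility}
We use the Novikov--Boone theorem in the following form.
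\begin{fact}\label{fc-loops}
There are a connected complex $K$, a vertex $o$, and a computable sequence of loops $(\tau_i)_{i\in\mathbb N}$ such that $\{i\mid\tau_i\text{ is contractible}\}$ is $\Sigma^0_1$-complete, and $[\tau_i]$ has infinite order whenever $\tau_i$ is not contractible.
\end{fact}
\begin{proof}
Boone's construction~\cite[Chapter~12]{Rot} gives a finitely presented group $G$ and a computable sequence of words $w_i$ such that $\{i\mid w_i=1\text{ in }G\}$ is $\Sigma^0_1$-complete. In the free product of $G$ with an infinite cyclic group $\langle z\rangle$, the element $w_izw_i^{-1}z^{-1}$ is trivial if $w_i=1$. Otherwise it has infinite order, by the normal form theorem for free products. Finally, every finitely presented group is the edge-path group of a finite connected complex~\cite[Chapter~11]{Rot}, and fixing one loop per generator translates words into loops.
\end{proof}

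\section{From Homotopies to Proofs}\label{sec-enc}
In this section and the next, we assume $m,n\geq2$ and fix $K$ and $o$ as in Fact~\ref{fc-loops}. We define a set of hypotheses $T_\tau$ for each loop $\tau$, along with a goal sequent~\eqref{goal}, and we prove:
\begin{proposition}\label{prop-complete}
If $\tau$ is contractible, then \eqref{goal} is deducible from $T_\tau$ in $\BCI_{m,n}$.
\end{proposition}

\subsection{The Encoding}
A \emph{step} from $v$ to $u$ is a triple $s=(v,S,u)$ where $S$ is a face containing $v$ and $u$. A \emph{walk} is a sequence of consecutive steps, and $\varepsilon_v$ is the empty walk at $v$. The vertices visited by a walk form a path, its \emph{trace}. Every path is the trace of a walk, obtained by taking $S=\{v,u\}$ in each step. We regard the loop $\tau$ as a walk in this way.

The indices $i,j,k$ range over $\{0,1\}$ in the following list of atoms:
\begin{itemize}
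\item $p_{S,v}$ for each face $S$ and each $v\in S$;
\item $q^k_{vw}$ whenever $\{v,w\}$ is a face, where possibly $v=w$, and where $q^k_{vw}$ and $q^k_{wv}$ are the same atom;
\item $\ell^{ij}_v$ for each vertex $v$;
\item $e_i$, $x_j$, $f$, and $g$.
\end{itemize}
For a step $s=(v,S,u)$ and formulas $X$ and $Y$, let
\begin{gather*}
H_s(X)=(X\to p_{S,v})\to p_{S,u},\\
\pair{X,Y}=(X\to Y\to f)\to f,\qquad Z_k=(q^k_{oo}\to f)\to f.
\end{gather*}
We extend $H$ to walks by $H_{\varepsilon_v}(X)=X$ and $H_{\alpha s}(X)=H_s(H_\alpha(X))$. The following rules are derivable with $(\mathsf{Id})$, $(\to_{\mathsf L})$, and $(\to_{\mathsf R})$:
\begin{equation}\label{eq-derived}
\frac{\Gamma,X\vdash Y}{\Gamma,H_s(X)\vdash H_s(Y)}\qquad
\frac{X\vdash X'\quad Y\vdash Y'}{\pair{X,Y}\vdash\pair{X',Y'}}\qquad
\frac{X,Y\vdash q^k_{oo}}{\pair{X,Y}\vdash Z_k}
\end{equation}

The set $T_\tau$ consists of the following sequents, for all $i,j,k\in\{0,1\}$, all steps $s=(v,S,u)$, and all $w\in S$:
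\begin{align}
\ell^{ij}_u&\vdash H_s(\ell^{ij}_v)\tag{T1}\label{t1}\\
\ell^{ij}_o&\vdash e_i\tag{T2}\label{t2}\\
x_j&\vdash\pair{\ell^{0j}_o,\ell^{1j}_o}\tag{T3}\label{t3}\\
H_s(q^k_{vw})&\vdash q^k_{uw}\tag{T4}\label{t4}\\
e_0,e_1&\vdash q^0_{oo}\tag{T5}\label{t5}\\
H_\tau(e_0),e_1&\vdash q^1_{oo}\tag{T6}\label{t6}\\
Z_0^{n-1},Z_1&\vdash g.\tag{T7}\label{t7}
\end{align}
The goal is
\begin{equation}
x_0^{m-1},x_1\vdash g.\tag{G}\label{goal}
\end{equation}
To deduce it, we look for a single formula $A$ with $x_j\vdash A$ and $A\vdash Z_k$ for all $j$ and $k$. Until the end of the section, `derivable' means derivable from $T_\tau$.

\subsection{Parallel Walks}
Let $\alpha$ be a walk from $v$ to $u$ and $\beta$ a walk from $v'$ to $u'$, where $\{v,v'\}$ and $\{u,u'\}$ are faces. We call them \emph{parallel}, written $\alpha\parallel\beta$, if for all $k$, $X$, and $Y$,
\[
X,Y\vdash q^k_{vv'}\text{ derivable}\quad\text{implies}\quad
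H_\alpha(X),H_\beta(Y)\vdash q^k_{uu'}\text{ derivable}.
\]
This relation is symmetric, and $\varepsilon_v\parallel\varepsilon_v$. Moreover, $\alpha\parallel\beta$ and $\alpha'\parallel\beta'$ imply $\alpha\alpha'\parallel\beta\beta'$ whenever the concatenations are defined.

\begin{claim}\label{cl-par}
Two walks with the same trace are parallel. Two paths that differ by an elementary move are the traces of two parallel walks.
\end{claim}
\begin{proof}
The first rule of~\eqref{eq-derived}, followed by a cut with~\eqref{t4}, shows that
\begin{equation}\label{eq-step}
(v,S,u)\parallel\varepsilon_w\qquad\text{for every }w\in S.
\end{equation}
Given two steps $(v,S,u)$ and $(v,S',u)$, we thus have $(v,S,u)\parallel\varepsilon_v$ and $\varepsilon_u\parallel(v,S',u)$, so that the two steps are parallel. The first statement follows by concatenation.

For the move from $vv$ to $v$, \eqref{eq-step} gives $(v,\{v\},v)\parallel\varepsilon_v$. For the move from $uvw$ to $uw$, let $S=\{u,v,w\}$. Then~\eqref{eq-step} gives $(u,S,v)(v,S,w)\parallel\varepsilon_u$ and $\varepsilon_w\parallel(u,S,w)$, hence $(u,S,v)(v,S,w)\parallel(u,S,w)$. In both cases, we complete the two sides with identical walks along the unchanged prefix and suffix.
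\end{proof}

\subsection{The Cut Formula}
We now concatenate all the stages of a homotopy and match the result against a shifted copy of itself, as in the classical reduction to Post's correspondence problem~\cite{Post}.

\begin{proof}[Proof of Proposition~\ref{prop-complete}]
Using the two statements of Claim~\ref{cl-par} alternately along a homotopy from $\tau$ to $o$, we obtain walks from $o$ to $o$ with
\[
\tau=\omega_0\parallel\omega_1\parallel\cdots\parallel\omega_N=\varepsilon_o .
\]
Let $\omega=\omega_0\omega_1\cdots\omega_N$ and $A=\pair{H_\omega(e_0),H_\omega(e_1)}$.

For every walk $\alpha$ from $o$ to a vertex $u$, the sequent $\ell^{ij}_u\vdash H_\alpha(e_i)$ is derivable. This follows by induction on $\alpha$ from \eqref{t2}, \eqref{t1}, and the first rule of~\eqref{eq-derived}. Together with \eqref{t3} and the second rule of~\eqref{eq-derived}, it yields $x_0\vdash A$ and $x_1\vdash A$.

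From \eqref{t5} and $\omega\parallel\omega$ we derive $H_\omega(e_0),H_\omega(e_1)\vdash q^0_{oo}$. We also have $\omega_1\cdots\omega_N\parallel\omega_0\cdots\omega_{N-1}$. Applying this to \eqref{t6}, and using $\omega_0=\tau$ and $\omega_N=\varepsilon_o$, we derive $H_\omega(e_0),H_\omega(e_1)\vdash q^1_{oo}$. The third rule of~\eqref{eq-derived} gives $A\vdash Z_0$ and $A\vdash Z_1$.

Cuts with \eqref{t7} now yield $A^n\vdash g$. One application of $(\mathsf{Knot})$ yields $A^m\vdash g$, and cuts with $x_j\vdash A$ yield~\eqref{goal}.
\end{proof}

\section{Countermodels}\label{sec-model}
This section establishes the other half of the reduction.
\begin{proposition}\label{prop-sound}
If $[\tau]$ has infinite order, then some model satisfies $T_\tau$ but not~\eqref{goal}.
\end{proposition}
Assume that $[\tau]$ has infinite order. We first interpret $T_\tau$ in a residuated monoid built from $K$ (Section~\ref{sub-local}), which we then make knotted (Section~\ref{sub-knot}). This leads to a model in which no element can play the part of the formula $A$ above (Section~\ref{sub-nocut}). Any such model can be refined into a countermodel (Section~\ref{sub-glue}).

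\subsection{A Monoid of Local Coefficients}\label{sub-local}
\subsubsection{Coefficients}
We use a system of local coefficients in the sense of Steenrod~\cite{Ste}. Let $\Pi_v$ be the set of homotopy classes of paths from $o$ to $v$, so that $\Pi_o=\pi(K,o)$. For a face $S$, let $M_S$ be the abelian group of all maps
\[
\mu\colon\textstyle\bigcup_{v\in S}\Pi_v\to\mathbb Z/n\mathbb Z
\]
such that $\mu([\gamma u])=\mu([\gamma])$ whenever $\gamma$ ends in $S$ and $u\in S$. It contains the constant maps, which we denote by their values.

For $v,u\in S$, the map $[\gamma]\mapsto[\gamma u]$ from $\Pi_v$ to $\Pi_u$ is the identity if $u=v$. These maps compose, because $[\gamma uw]=[\gamma w]$ for $w\in S$. Hence each map on $\Pi_v$ extends to exactly one element of $M_S$. It follows that for faces $S\subseteq S'$, restriction is an isomorphism from $M_{S'}$ onto $M_S$. We call its inverse \emph{extension}. Extensions compose and preserve constants.

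To \emph{transport} $\mu\in M_{\{v\}}$ along a step $(v,S,u)$, we extend it to $S$ and restrict the result to $\{u\}$. This gives the map $\mu'$ with $\mu'([\gamma u])=\mu([\gamma])$. Transport along the whole of $\tau$ thus sends $\mu\in M_{\{o\}}$ to $h\mapsto\mu(h[\tau]^{-1})$.

Choose a representative $h$ in each left coset of the subgroup generated by $[\tau]$, and put $\eta(h[\tau]^z)=-z\bmod n$ for $z\in\mathbb Z$. As $[\tau]$ has infinite order, this defines an element $\eta$ of $M_{\{o\}}$, and
\begin{equation}\label{eq-eta}
\text{the transport of $\eta$ along $\tau$ is }\eta+1.
\end{equation}

\subsubsection{The Monoid}
A \emph{sort} is a finite multiset $\sigma$ of vertices whose support is a face; in particular it is nonempty. We write sorts additively, and write $M_\sigma$ for the group attached to the support of $\sigma$.

The monoid $\mathcal B$ consists of a unit $\one$, absorbing bounds $\bot$ and $\top$, and the \emph{sorted elements} $(\sigma,\mu)$, where $\sigma$ is a sort and $\mu\in M_\sigma\cup\{-\infty,+\infty\}$. Apart from the bounds, the order is generated by $(\sigma,-\infty)\leq(\sigma,\mu)\leq(\sigma,+\infty)$. Sorted elements multiply by
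\[
(\sigma,\mu)(\rho,\nu)=\begin{cases}(\sigma+\rho,\mu+\nu)&\text{if $\sigma+\rho$ is a sort,}\\ \top&\text{otherwise.}\end{cases}
\]
Here $\mu+\nu$ is $-\infty$ if one of the terms is $-\infty$, and failing that it is $+\infty$ if one of them is $+\infty$. In the remaining case it is the sum of their extensions in $M_{\sigma+\rho}$. This product is associative, because extensions compose and nonempty submultisets of sorts are sorts.

The monoid $\mathcal B$ is residuated. Besides~\eqref{eq-bounds}, we have $\one\to b=b$ for all $b$, and $a\to\one=\bot$ for sorted $a$. For $a=(\sigma,\mu)$ and $b=(\rho,\nu)$, an element $c\neq\bot$ with $ca\leq b$ is either $\one$ or of sort $\rho-\sigma$, so that
\[
a\to b=\begin{cases}(\rho-\sigma,\nu-\mu)&\text{if $\sigma$ is a proper submultiset of $\rho$,}\\
\one&\text{if }a\leq b,\\ \bot&\text{otherwise.}\end{cases}
\]
Here $\nu-\mu$ is $+\infty$ if $\mu=-\infty$ or $\nu=+\infty$, and failing that it is $-\infty$ if $\mu=+\infty$ or $\nu=-\infty$. In the remaining case it is computed in $M_\rho$ and restricted to the support of $\rho-\sigma$.

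Call an element \emph{tame} unless it has the form $(\sigma,\pm\infty)$. The tame elements are closed under products and residuals.

\subsubsection{The Valuation}
Write $2S$ for the multiset with two copies of each vertex of $S$, and put
\begin{align*}
\sem{p_{S,v}}&=(2S+v,0),&\sem{q^k_{vw}}&=(v+w,k),\\
\sem{e_0}&=(o,\eta),&\sem{e_1}&=(o,-\eta),\\
\sem{\ell^{ij}_v}&=(v,-\infty),&\sem{x_j}&=(2o,-\infty),\\
\sem f&=(3o,0),&\sem g&=(2n\cdot o,1).
\end{align*}
\begin{claim}\label{cl-val}
For each sequent $\Gamma\vdash C$ among \eqref{t1}--\eqref{t7}, the values $\sem\Gamma$ and $\sem C$ are sorted and $\sem\Gamma\leq\sem C$. Every subformula of $C$ or of a member of $\Gamma$ has a sorted value.
\end{claim}
\begin{proof}
Let $s=(v,S,u)$ and $\sem X=(v+\rho,\mu)$, where $\rho$ is either empty or a single vertex of $S$. Then $X\to p_{S,v}$ has value $(2S-\rho,0-\mu)$, whose sort has support $S$. Hence $\sem{H_s(X)}=(u+\rho,\mu')$, where $\mu'=\mu$ if $\mu=\pm\infty$, and $\mu'$ is otherwise obtained by extending $\mu$ to $S$ and restricting it again.

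It follows that \eqref{t1} and \eqref{t4} hold with equality. By~\eqref{eq-eta}, it also follows that $\sem{H_\tau(e_0)}=(o,\eta+1)$, which gives \eqref{t6}. The sequents \eqref{t2} and \eqref{t5} are immediate. In \eqref{t3}, the three implications evaluate, from the inside out, to $(2o,+\infty)$, $(o,+\infty)$, and $(2o,-\infty)$. Finally $\sem{q^k_{oo}\to f}=(o,-k)$ and $\sem{Z_k}=(2o,k)$, which gives~\eqref{t7}.
\end{proof}

\subsection{Enforcing the Knotted Inequality}\label{sub-knot}
Say that $\one$ has \emph{degree} $0$, that $(\sigma,\mu)$ has as degree the size of $\sigma$, and that $\bot$ and $\top$ have every degree in $\mathbb N$. If $a$ and $b$ have degrees $d$ and $d'$, then $ab$ has degree $d+d'$, and $a\to b$ has degree $d'-d$ provided $d\leq d'$.

Let $\prec$ be the order $<$ on $\mathbb N$ if $m<n$, and the order $>$ if $m>n$. The monoid $\mathcal B^\dagger$ consists of new absorbing bounds $\bot^\dagger,\top^\dagger$ and of the pairs $(d,a)$ where $a\in\mathcal B$ has degree $d$. Pairs multiply by $(d,a)(d',b)=(d+d',ab)$ and are ordered lexicographically:
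\[
(d,a)\leq(d',b)\quad\text{if and only if}\quad d\prec d'\text{, or }d=d'\text{ and }a\leq b.
\]
Since $\prec$ is invariant under translation, $(d,a)\to(d',b)=(d'-d,a\to b)$ when $d\leq d'$. When $d>d'$, the product of $(d,a)$ with any pair has first component larger than $d'$. The residual is then $\bot^\dagger$ if $m<n$, and the greatest pair $(0,\top)$ if $m>n$.

Thus $\mathcal B^\dagger$ is residuated. It is also knotted: $md\prec nd$ for $d>0$, while the new bounds and the three pairs with $d=0$ are idempotent.

Interpret each atom by its value in $\mathcal B$ paired with its degree. By Claim~\ref{cl-val} and induction, the formulas occurring in \eqref{t1}--\eqref{t7} are interpreted in the same manner, so we obtain a model of $T_\tau$. Call the new bounds tame, and call $(d,a)$ tame if $a$ is. Tame elements are again closed under the operations.

\begin{claim}\label{cl-tame}
No tame element $c$ of $\mathcal B^\dagger$ satisfies $\sem{x_0}\leq c$ and $c^n\leq\sem g$.
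\end{claim}
\begin{proof}
Such an element is not one of the new bounds, so $c=(d,a)$. We have $2\preceq d$ and $nd\preceq2n$, hence $d=2$. Therefore $(2o,-\infty)\leq a$ and $a^n\leq(2n\cdot o,1)$ in $\mathcal B$. As $a$ is tame, this forces $a=(2o,\mu)$ with $\mu\in M_{\{o\}}$. But $n\mu=0$, so $a^n=(2n\cdot o,0)$. This is not below $(2n\cdot o,1)$, because $n\geq2$.
\end{proof}

\subsection{Excluding Cut Formulas}\label{sub-nocut}
The atoms with non-tame values are eliminated by a variable-sharing argument of the kind familiar in relevance logic~\cite{AB}.
\begin{claim}\label{cl-nocut}
There is a model $\mathcal P$ of $T_\tau$ such that
\begin{enumerate}
\item[(i)] no $a\in\mathcal P$ satisfies $\sem{x_0}\leq a$, $\sem{x_1}\leq a$, and $a^n\leq\sem g$;
\item[(ii)] if $\Gamma$ is a multiset over $\{x_0,x_1\}$ and $\sem\Gamma\leq\sem{Z_k}$, then $\Gamma$ has size one.
\end{enumerate}
\end{claim}
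\begin{proof}
Let $\mathcal D=\{\bot,\one,\kappa,\top\}$ have absorbing bounds, with $\one$ and $\kappa$ incomparable and $\kappa^2=\top$. It is residuated, with $\kappa\to\kappa=\one$ and $\kappa\to\one=\bot$, and it is knotted since $m,n\geq2$. We use three valuations in $\mathcal D$.

For $j\in\{0,1\}$, call $x_j$ and the $\ell^{ij}_v$ the \emph{$j$-atoms}. The valuation $V_j$ sends the $j$-atoms to $\bot$ and all other atoms to $\one$. A hypothesis that contains a $j$-atom then has antecedent $\bot$, and the others read $\one\leq\one$.

The valuation $V_2$ sends $e_1$ and the $\ell^{1j}_v$ to $\one$, sends $g$ to $\top$, and sends all other atoms to $\kappa$. Under $V_2$, each $H_s$ fixes both $\one$ and $\kappa$, and the formulas $\pair{\ell^{0j}_o,\ell^{1j}_o}$ and $Z_k$ have value $\kappa$. Thus $V_2$ satisfies $T_\tau$ as well.

Combine the four valuations into one valuation in $\mathcal B^\dagger\times\mathcal D^3$, and let $\mathcal P$ be the subalgebra generated by the values of the atoms, with the induced order. It is a model of $T_\tau$. Property (ii) holds because of $V_2$.

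Suppose that $a$ violates (i). It is the value of a term $t$ built from atoms with $\one$, products, and residuals. Under $V_j$ with $j\in\{0,1\}$, we have $\one=V_j(x_{1-j})\leq V_j(t)$ and $V_j(t)^n\leq\one$, so $V_j(t)$ is neither $\bot$ nor $\top$. In $\mathcal D$, however, a product or residual is a bound as soon as one of its arguments is. Hence $t$ contains no $0$-atom and no $1$-atom. All the remaining atoms have tame values in $\mathcal B^\dagger$, and therefore so does $t$. This contradicts Claim~\ref{cl-tame}.
\end{proof}

\subsection{Gluing}\label{sub-glue}
The model $\mathcal P$ may still satisfy the goal. We refine it by attaching to each element a set of multisets, closed in the manner of phase semantics~\cite{Gir}. This is an order-theoretic form of gluing with an orthogonality~\cite{HS}.

In this subsection all multisets are over $\{x_0,x_1\}$, their union is written $+$, and $\sem\cdot$ refers to $\mathcal P$. Let $\Gamma_G=x_0^{m-1},x_1$. A multiset is \emph{bad} if it is contained in $\Gamma_G$ and its size is not $n$. In particular, $\Gamma_G$ is bad.

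For $a\in\mathcal P$, let $W_a=\{\Gamma\mid\sem\Gamma\leq a\}$. A \emph{test} for $a$ is a multiset $\Delta$ with $\sem\Delta a\leq\sem g$. A set is \emph{$a$-closed} if it has the form
\[
\{\Gamma\in W_a\mid\Gamma+\Delta\text{ is not bad for any }\Delta\in U\}
\]
for some set $U$ of tests for $a$. The set $W_a$ is $a$-closed, and so is any intersection of $a$-closed sets. Each $X\subseteq W_a$ thus has a least $a$-closed superset $\cl_a(X)$. If $a\leq b$, then tests for $b$ are tests for $a$, so $Y\cap W_a$ is $a$-closed whenever $Y$ is $b$-closed. For such $a$, $b$, and $Y$, and for $X\subseteq W_a$, we get
\begin{equation}\label{eq-cl}
\cl_a(X)\subseteq Y\quad\text{if and only if}\quad X\subseteq Y.
\end{equation}

Let $\mathcal Q$ be the set of pairs $(a,X)$ where $X$ is $a$-closed, ordered componentwise. Writing $X+Y$ for the set of sums, we define
\begin{align*}
(a,X)(b,Y)&=(ab,\ \cl_{ab}(X+Y)),\\
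(a,X)\to(b,Y)&=(a\to b,\ \{\Gamma\in W_{a\to b}\mid\Gamma+X\subseteq Y\}).
\end{align*}

\begin{claim}
$\mathcal Q$ is a knotted residuated monoid, in which
\begin{equation}\label{eq-prod}
\prod_{i=1}^l(a_i,X_i)\leq(b,Y)\quad\text{if and only if}\quad
\prod_{i=1}^l a_i\leq b\ \text{ and }\ \sum_{i=1}^l X_i\subseteq Y.
\end{equation}
\end{claim}
\begin{proof}
If $Y$ is defined by the set $U$ of tests for $b$, then $X+U$ is a set of tests for $a\to b$, and it defines the second component of $(a,X)\to(b,Y)$. So $\to$ is an operation on $\mathcal Q$. By~\eqref{eq-cl}, each of the inequalities $(c,X')(a,X)\leq(b,Y)$ and $(c,X')\leq(a,X)\to(b,Y)$ says that $ca\leq b$ and $X'+X\subseteq Y$. This proves residuation.

For products bracketed to the left, \eqref{eq-prod} follows by induction on $l\geq1$, moving the last factor to the right-hand side. The criterion in~\eqref{eq-prod} is symmetric in the factors and the product is commutative, so the product is associative. By residuation and~\eqref{eq-cl}, the element $(\one,\cl_\one(\{\emptyset\}))$ is a unit.

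It remains to prove that $\mathcal Q$ is knotted. Let $(a,X)^n=(b,Y)$, where $Y$ is defined by the set of tests $U$. Then $a^m\leq a^n=b$. By~\eqref{eq-prod}, it suffices to show that $\Theta=\Gamma_1+\cdots+\Gamma_m+\Delta$ is not bad, for all $\Gamma_1,\dots,\Gamma_m\in X$ and $\Delta\in U$. Suppose that $\Theta$ is bad, and hence contained in $\Gamma_G$.
\begin{itemize}
\item Assume that no $\Gamma_i$ is empty. As $\Gamma_G$ has size $m$, the $\Gamma_i$ are singletons with sum $\Gamma_G$, and $\Delta$ is empty. Since $m\geq2$, both $x_0$ and $x_1$ occur among them, so $\sem{x_0}\leq a$ and $\sem{x_1}\leq a$. Since the empty multiset is a test for $b$, we have $a^n=b\leq\sem g$. This contradicts Claim~\ref{cl-nocut}(i).
\item Assume that some $\Gamma_i$ is empty. Then $\emptyset\in X$, so $\emptyset$ and all the $\Gamma_i$ are sums of $n$ members of $X$ and belong to $Y$. Therefore neither $\Delta$ nor any $\Gamma_i+\Delta$ is bad. These multisets are contained in $\Gamma_G$, so they all have size $n$. Hence every $\Gamma_i$ is empty, and $\Theta=\Delta$ is not bad, a contradiction.\qedhere
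\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sound}]
Interpret each atom $y\neq g$ in $\mathcal Q$ by $(\sem y,W_{\sem y})$. Interpret $g$ by $(\sem g,Y_g)$, where $Y_g$ is the set of members of $W_{\sem g}$ that are not bad. This set is $\sem g$-closed, being defined by the single test $\emptyset$.

We have $(a,W_a)\to(b,W_b)=(a\to b,W_{a\to b})$, so every formula $C$ without $g$ has the value $(\sem C,W_{\sem C})$. Moreover, $(a,X)\leq(b,W_b)$ whenever $a\leq b$. Thus $\mathcal Q$ inherits \eqref{t1}--\eqref{t6} from $\mathcal P$.

By Claim~\ref{cl-nocut}(ii), a sum of $n-1$ members of $W_{\sem{Z_0}}$ and one member of $W_{\sem{Z_1}}$ has size $n$, so it is not bad. It belongs to $W_{\sem g}$ because $\mathcal P$ satisfies \eqref{t7}. By~\eqref{eq-prod}, $\mathcal Q$ satisfies \eqref{t7}.

Finally, $\Gamma_G$ is a sum of $m-1$ members of $W_{\sem{x_0}}$ and one member of $W_{\sem{x_1}}$, and it is not in $Y_g$. By~\eqref{eq-prod}, $\mathcal Q$ does not satisfy~\eqref{goal}.
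\end{proof}

\begin{theorem}\label{th-ded}
For distinct $m,n\geq2$, deducibility in $\BCI_{m,n}$ is $\Sigma^0_1$-complete.
\end{theorem}
\begin{proof}
Derivations can be enumerated. For the loops of Fact~\ref{fc-loops}, Propositions~\ref{prop-complete} and~\ref{prop-sound} show that \eqref{goal} is deducible from $T_{\tau_i}$ if and only if $\tau_i$ is contractible.
\end{proof}

\section{From Deducibility to Provability}\label{sec-prov}
Let now $1\leq m<n$ and $r=n-m$. We wish to turn hypotheses into antecedents. Without weakening, every antecedent must be consumed, an obstacle that Schmitz overcomes for $\Rel$ by making each rule of a counter system fire at least once~\cite[Section~5.1]{Sch}. Here the number of uses also matters modulo $r$. We deal with both issues by proving the goal $r$ times and handing back the original copies of the hypotheses. Given a finite set $T$, a formula $F$, and a fresh atom $h$, let
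\[
F_T=T^m\to(T^m\to F^r\to h)\to h .
\]

\begin{proposition}\label{prop-int}
If $F$ is deducible from $T$ in $\BCI_{m,n}$, then $F_T$ is provable. If some model satisfies $T$ but not $F$, then some model does not satisfy $F_T$.
\end{proposition}
\begin{proof}
In a deduction of $F$, replace each initial sequent $\vdash t$ with $t\in T$ by $t\vdash t$, and carry the new antecedents down to the root. This proves $\Theta\vdash F$ for a multiset $\Theta$ over $T$. With $r$ copies of this proof, identities, and $(\to_{\mathsf L})$, we derive
\[
T^m,\ \Theta^r,\ T^m\to F^r\to h\ \vdash\ h.
\]
Each $t\in T$ occurs $m+r\Theta(t)$ times in this antecedent, and $\Theta(t)$ applications of $(\mathsf{Knot})$ bring this number down to $m$. We conclude with $(\to_{\mathsf R})$.

The second statement uses an algebraic form of Meyer's metavaluations~\cite{Mey76}. Let $\mathcal A$ satisfy $T$ but not $F$, and let
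\[
\mathcal A'=\{(a,i)\in\mathcal A\times\{0,1\}\mid i=0\text{ or }\one\leq a\},
\]
with componentwise product and order. This is a knotted residuated monoid, in which $(a,i)\to(b,j)=(a\to b,k)$ where $k=1$ exactly when $a\leq b$ and $i\leq j$. Let $a^\sharp$ be the largest element with first component $a$. Then $a^\sharp\to b^\sharp=(a\to b)^\sharp$.

Interpret each atom $y\neq h$ by $\sem y^\sharp$. The members of $T$ are still satisfied, and the value of $F$ has second component $0$. Interpret $h$ by the product of the values of the multiset $T^m,F^r$. Then $T^m\to F^r\to h$ is satisfied, whereas $h$ has second component $0$ and is not. Hence $F_T$ is not satisfied.
\end{proof}

\begin{theorem}\label{th-prov}
For $2\leq m<n$, provability in $\BCI_{m,n}$ is $\Sigma^0_1$-complete. In particular, $\BCI_{m,n}$ does not have the finite model property.
\end{theorem}
\begin{proof}
Let $F=x_0^{m-1}\to x_1\to g$ and $T=T_{\tau_i}$, read as a set of formulas. By Propositions~\ref{prop-complete}, \ref{prop-sound}, and~\ref{prop-int}, $F_T$ is provable if and only if $\tau_i$ is contractible. The finite model property would make the unprovable formulas recursively enumerable, and so provability decidable.
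\end{proof}

\section{The Decidable Cases}\label{sec-one}
We turn to $m=1$ and $n=1$, where the additives make no difference.

\subsection{Deducibility}
The next lemma is the usual canonical model construction~\cite{GJKO}.
\begin{lemma}\label{lem-can}
Let $m=1$ or $n=1$. If $F$ is not deducible from $T$, then some lattice-ordered model satisfies $T$ but not $F$.
\end{lemma}
\begin{proof}
Let $[C]$ be the set of multisets $\Gamma$ such that $\Gamma\vdash C$ is derivable from $T$. Call the intersections of such sets closed. For any set $X$ and any closed $Y=\bigcap_i[C_i]$, the set $X\to Y=\{\Delta\mid\Delta+X\subseteq Y\}$ equals $\bigcap_{i}\bigcap_{\Gamma\in X}[\Gamma\to C_i]$, and so is closed. The closed sets therefore form a lattice-ordered residuated monoid, whose products are closures of sums and whose unit is the closure of $\{\emptyset\}$. By $(\mathsf{Id})$ and $(\mathsf{Cut})$, $[A]\to[B]=[A\to B]$. If each atom $y$ is interpreted by $[y]$, the satisfied formulas are thus exactly the deducible ones.

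To see that this monoid is knotted, let $X^n\subseteq[C]$. If $m=1$, then each $\Gamma\in X$ has $\Gamma^n\vdash C$, whence $\Gamma\vdash C$ by $(\mathsf{Knot})$. If $n=1$, then $\Gamma_1,\dots,\Gamma_m\in X$ have $\Gamma_i\vdash C$, and cuts with $C^m\vdash C$ give $\Gamma_1,\dots,\Gamma_m\vdash C$. In both cases $X^m\subseteq[C]$.
\end{proof}
Combining this with Fact~\ref{fc-va} and Theorem~\ref{th-ded}, we obtain:
\begin{theorem}
Deducibility in $\BCI_{m,n}$ is decidable if and only if $m=1$ or $n=1$.
\end{theorem}

\subsection{Complexity}
A \emph{branching vector addition system with states} (BVASS) of dimension $d$ derives pairs made of a state and a vector in $\mathbb N^d$. Derivations start from a distinguished leaf state with the null vector. Unary rules change the state and add $1$ or $-1$ to one coordinate. Binary rules combine two states into a new one and add the two vectors. \emph{Root coverability} asks whether a given state can be derived with some vector.
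\begin{fact}[\cite{DJLL}; {\cite[Section~3.2 and Appendix~B]{Sch}}]\label{fc-bvass}
Root coverability in a BVASS of dimension $d$ with $2^{O(d)}$ states is decidable in time doubly exponential in a polynomial in $d$.
\end{fact}

\begin{theorem}\label{th-2exp}
For every $n\geq2$, provability and deducibility in $\BCI_{1,n}$ are \textsc{2-ExpTime}-complete.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop-int} and Lemma~\ref{lem-can}, the two problems are equivalent in polynomial time. The upper bound for provability is proved in Appendix~\ref{sec-upper} from Fact~\ref{fc-bvass}.

For the lower bound, given $F$, let $T$ consist of the formulas $(A\to A\to C)\to A\to C$ where $A$ and $C$ are subformulas of $F$. If $F$ is provable in $\Rel$, then it has a cut-free proof by Fact~\ref{fc-cut}. Each contraction in that proof can be simulated with a member of $T$, so $F$ is deducible from $T$ in $\BCI_{1,n}$. The converse holds because $\Rel$ contains $T$ and derives the rules of $\BCI_{1,n}$. We conclude by Fact~\ref{fc-rel}.
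\end{proof}

\section{Extensions}\label{sec-ext}
Let again $m,n\geq2$.

\subsection{Adding Multiplicatives}
Our derivations use only implication, while our countermodels also interpret the tensor product and its unit. Theorems~\ref{th-ded} and~\ref{th-prov} therefore hold as well for intuitionistic multiplicative linear logic with $(\mathsf{Cut})$ and $(\mathsf{Knot})$.

They extend to classical multiplicative linear logic by a variant of Meyer's reflection construction~\cite{Mey73,GR}. Given a knotted residuated monoid $\mathcal A$, adjoin absorbing bounds and a copy $\{a^\perp\mid a\in\mathcal A\}$ that is ordered dually and is incomparable with $\mathcal A$. Put
\[
a\cdot b^\perp=(a\to b)^\perp,\qquad a^\perp\cdot b^\perp=\top,
\]
and extend $(\cdot)^\perp$ to an involution that exchanges the bounds. The product is associative because $ab\to c=a\to b\to c$. By inspection of the cases, $yz\leq\one^\perp$ if and only if $y\leq z^\perp$. We thus have an involutive residuated monoid, with $y\to z=(yz^\perp)^\perp$, that contains $\mathcal A$ as a subalgebra. It is knotted, since $(a^\perp)^m=(a^\perp)^n=\top$. Every countermodel therefore extends to a classical one.

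\subsection{Adding Additives}
For every loop $\tau$, contractible or not, $T_\tau$ derives
\[
x_j\vdash\pair{e_0,e_1}\vdash Z_0\qquad\text{and}\qquad x_j\vdash\pair{H_\tau(e_0),e_1}\vdash Z_1.
\]
With additives, either $Z_0\wedge Z_1$ or $x_0\vee x_1$ can thus serve as the formula $A$ in the proof of Proposition~\ref{prop-complete}. By Proposition~\ref{prop-sound}, neither connective can be added to $\BCI_{m,n}$ conservatively with respect to deducibility.

When $m<n$, adding both even creates new implicational theorems. Indeed, the implicational theorems of the enriched logic form a decidable set by Fact~\ref{fc-va}, and those of $\BCI_{m,n}$ do not.

\section{Concluding Remarks}
Theorems~\ref{th-prov} and~\ref{th-2exp} determine the complexity of $\BCI$ with any knotted contraction rule. Two related questions are not answered here.
\begin{itemize}
\item For knotted weakening with $m>n\geq2$, we prove undecidability of deducibility only. Proposition~\ref{prop-int} needs to duplicate hypotheses, and we do not know whether provability is decidable in these cases.
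\item Our countermodels do not validate ordinary weakening. They therefore give no information on extensions of $\mathbf{BCK}$ by knotted contraction.
\end{itemize}

\appendix
\section{Upper Bound for $\BCI_{1,n}$}\label{sec-upper}
We reduce provability in $\BCI_{1,n}$ to root coverability. The reduction is that of Schmitz for $n=2$~\cite[Section~4]{Sch}, which records in the state the formulas already assumed on the way from the root. We additionally record multiplicities modulo $r=n-1$.

Let $D$ be the set of subformulas of the input formula $F$. A \emph{scoped sequent} $\Gamma\vdash_I C$ consists of $\Gamma\in\mathbb N^D$, $C\in D$, and $I\subseteq D$, such that $r$ divides $\Gamma(A)$ for every $A\notin I$. Consider the following rules, whose premises and conclusions must all be scoped sequents:
\begin{gather*}
\frac{}{A\vdash_I A}\;(A\in I)\qquad
\frac{\Gamma,A\vdash_{I\cup\{A\}}B}{\Gamma\vdash_I A\to B}\\[.5em]
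\frac{\Gamma\vdash_I A\quad\Delta,B\vdash_{I\cup\{B\}}C}{\Gamma,\Delta,A\to B\vdash_I C}\;(A\to B\in I)
\end{gather*}

\begin{claim}
If $\Gamma\vdash C$ has a cut-free proof in $\BCI_{1,n}$, where $C\in D$ and the support of $\Gamma$ is included in $I\subseteq D$, then $\Gamma,\Theta^r\vdash_I C$ is derivable for some $\Theta\in\mathbb N^D$.
\end{claim}
\begin{proof}
Every expression of this form is a scoped sequent. We argue by induction on the proof. At $(\mathsf{Knot})$, the premise has the same support as the conclusion, and its $r$ extra copies of $A$ are absorbed into $\Theta^r$. Each other rule is matched by its scoped version, taking the sum of the multisets $\Theta$ obtained for its premises.
\end{proof}

\begin{claim}
If $\Gamma\vdash_I C$ is derivable, then $\Gamma|_I\vdash C$ is derivable in $\BCI_{1,n}$, where $\Gamma|_I$ is the restriction of $\Gamma$ to $I$.
\end{claim}
\begin{proof}
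We argue by induction; the initial sequents are immediate. For the right rule, the case $A\in I$ is an instance of $(\to_{\mathsf R})$. If $A\notin I$, the induction hypothesis gives $\Gamma|_I,A^{\Gamma(A)+1}\vdash B$. Since $r$ divides $\Gamma(A)$, applications of $(\mathsf{Knot})$ leave a single copy of $A$, and $(\to_{\mathsf R})$ applies.

For the left rule, if $B\notin I$, then $r$ divides both $\Gamma(B)$ and $\Gamma(B)+\Delta(B)$, and hence $\Delta(B)$. The same argument thus gives $\Delta|_I,B\vdash C$ whether or not $B\in I$. We conclude with $\Gamma|_I\vdash A$ and $(\to_{\mathsf L})$.
\end{proof}

By Fact~\ref{fc-cut} and the two claims, $F$ is provable if and only if $\Gamma\vdash_\emptyset F$ is derivable for some $\Gamma$.

Represent $\Gamma\vdash_I C$ by the state $(C,I,\Gamma\bmod r)$ and the vector $\Gamma$. The divisibility requirement and the side conditions depend only on the states, and the residues in a conclusion are determined by those in the premises. An initial sequent is obtained from the leaf by incrementing $A$. The right rule decrements $A$. The left rule decrements $B$ in its second premise, adds the two vectors, and increments $A\to B$. Including the intermediate states for the left rule, this is a BVASS of dimension $|D|$ with $2^{O(|D|)}$ states, in which $(F,\emptyset,0)$ is coverable exactly when $F$ is provable. Fact~\ref{fc-bvass} gives the upper bound of Theorem~\ref{th-2exp}.

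\end{document}
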